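\documentclass[a4paper, oneside, reqno, 12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{On almost-equidistant sets and forbidden graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Join two points of a finite set in $\mathbb R^d$ if their distance is not $1$. The set is \textit{almost-equidistant} if this graph has no triangle, and such a set is known to have $O(d^{4/3})$ points. We bound the size of the set when an arbitrary fixed graph is forbidden. The bound $O(d^{4/3})$ persists under the weaker assumption that one wheel on at least five vertices is absent. Forbidding $K_m$ gives $O(d^{(m+1)/3})$, and forbidding any one cycle other than the triangle gives the optimal bound $O(d)$.
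\end{abstract}

\maketitle

\section{Introduction}

Answering a question of Erd\H{o}s, Rosenfeld~\cite{R91} showed that a set of vectors in $\mathbb R^d$ with an orthogonal pair in every triple has at most $2d$ elements. Shorter proofs are due to Pudl\'ak~\cite{P02} and Deaett~\cite{D11}, and Bezdek and L\'angi~\cite{BL99} extended the result to obtuse angles. The hypothesis says that the graph of non-orthogonal pairs has no triangle, and other forbidden graphs have been studied as well. Balla, Letzter and Sudakov~\cite{BLS20} obtained a linear bound for every connected graph that becomes a tree after the deletion of one vertex, and the bound $O_m(d^{m/3})$ for the complete graph $K_m$. A construction of Alon and Szegedy~\cite{AS99} shows that the exponent for $K_m$ must tend to infinity with $m$.

The corresponding questions about distances are less well understood. For a finite set $V\subset\mathbb R^d$, let $H(V)$ be the graph on $V$ in which two distinct points are adjacent if their distance is \emph{not} $1$. The set is \textit{almost-equidistant} if $H(V)$ has no triangle, and $f_{\mathrm{ae}}(d)$ denotes the largest size of such a set. Balko, P\'or, Scheucher, Swanepoel and Valtr~\cite{BPSSV20} proved that $f_{\mathrm{ae}}(d)\geq 2d+4$ for $d\geq3$ and that $f_{\mathrm{ae}}(d)=O(d^{3/2})$. Polyanskii~\cite{Pol17} lowered the upper bound to $5d^{13/9}$ and conjectured that it is linear. Kupavskii, Mustafa and Swanepoel~\cite{KMS19} then reached $O(d^{4/3})$, and a second proof of this bound appears in~\cite{Pol19}.

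More generally, let $P_m(d)$ be the largest size of a set in $\mathbb R^d$ in which every $m$ points include two at unit distance. This is the \textit{$m$th Petty number} of Euclidean space, introduced by Bezdek, Nasz\'odi and Visy~\cite{BNV03}; see also~\cite[Section~5.3]{S17}. Thus $P_2(d)=d+1$ and $P_3(d)=f_{\mathrm{ae}}(d)$. Looking at a maximal subset with all distances equal to $1$, one gets $P_m(d)\leq(d+1)(P_{m-1}(d)+1)$. Together with~\cite{KMS19}, this gives $P_m(d)=O_m(d^{m-5/3})$ for $m\geq3$, and we have found no better bound for fixed $m$ in the literature.

Our main result covers every forbidden graph. Call a graph \textit{basic} if it has no triangle and becomes a forest after the deletion of one vertex. Subgraphs are not required to be induced.

\begin{theorem}\label{theorem:main}
Let $F$ be a graph with at most $s$ vertices, where $s\geq2$, that becomes basic after the deletion of $b\geq0$ vertices. If $V\subset\mathbb R^d$ is a finite set and $H(V)$ contains no copy of $F$, then
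\[
|V|\leq 10^{2b+3}s^2\,d^{1+b/3}.
\]
\end{theorem}

A cycle of length at least $4$ is basic. The \textit{wheel} $W_k$ consists of a $k$-cycle and one more vertex adjacent to all of its vertices, so we may take $b=1$ for $k\geq4$. For $K_m$ we may take $b=m-2$. This gives the following three statements.

\begin{corollary}\label{corollary:cases}
Let $V\subset\mathbb R^d$ be a finite set.
\begin{enumerate}
\item If $k\geq4$ and $H(V)$ contains no $W_k$, then $|V|=O(k^2d^{4/3})$.
\item If $m\geq3$ and $H(V)$ contains no $K_m$, then $|V|=O_m(d^{(m+1)/3})$. That is, $P_m(d)=O_m(d^{(m+1)/3})$.
\item If $k\geq4$ and $H(V)$ contains no cycle of length $k$, then $|V|=O(k^2d)$.
\end{enumerate}
\end{corollary}

Every wheel contains a triangle, so the first statement gives the bound of~\cite{KMS19} under a weaker hypothesis. The second improves the exponent $m-5/3$ for every $m\geq4$, for instance from $7/3$ to $5/3$ when $m=4$. The third is optimal in $d$, as a regular simplex shows, and it proves the analogue of Polyanskii's conjecture for every cycle except the triangle. For the triangle itself, Theorem~\ref{theorem:main} recovers the exponent $4/3$ and does not lower it. We were unable to prove or disprove the conjecture.

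Section~\ref{section:preliminaries} collects facts about distance matrices and proves an approximate form of Bessel's inequality. Section~\ref{section:proof} contains the proof of Theorem~\ref{theorem:main}. Section~\ref{section:discussion} relates the argument to earlier ones, and Section~\ref{section:problems} describes what remains open.

\section{Preliminaries}\label{section:preliminaries}

\subsection{Properties of distance matrices}
Throughout, $V=\{\mathbf v_1,\dots,\mathbf v_n\}\subset\mathbb R^d$ and $H=H(V)$. We identify a point with its index and write $N(i)$ for the neighborhood of $i$ in $H$, as well as for the subgraph that it induces. A \textit{unit simplex} is a set of points with all distances equal to $1$. The independent sets of $H$ are unit simplices, so they have at most $d+1$ points. Put
\[
u_{ij}:=\|\mathbf v_i-\mathbf v_j\|^2-1\quad(i\ne j),\qquad u_{ii}:=0,\qquad \mathbf M:=\mathbf I_n-(u_{ij}).
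\]
The edges of $H$ are the pairs with $u_{ij}\neq0$.

The first lemma is standard; it is the Cauchy--Schwarz inequality for the nonzero eigenvalues.

\begin{lemma}\label{lemma:rank}
Every real symmetric matrix $\mathbf A$ satisfies $(\tr\mathbf A)^2\leq\rank(\mathbf A)\cdot\tr(\mathbf A^2)$.
\end{lemma}

The second is a restatement of~\cite[Corollary~4]{Pol17}.

\begin{lemma}\label{lemma:matrixM}
The matrix $\mathbf M$ has rank at most $d+2$, and it is not negative definite on any two-dimensional subspace.
\end{lemma}
\begin{proof}
For all $i,j$, including $i=j$, the $ij$-entry of $\mathbf M$ is
\[
1-\|\mathbf v_i\|^2-\|\mathbf v_j\|^2+2\langle\mathbf v_i,\mathbf v_j\rangle.
\]
This gives the bound on the rank. It also shows that $\mathbf y^t\mathbf M\mathbf y=2\|\sum_i y_i\mathbf v_i\|^2\geq0$ on the hyperplane $\sum_i y_i=0$, and every two-dimensional subspace contains a nonzero vector of this hyperplane.
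\end{proof}

We also need two elementary observations.

\begin{lemma}\label{lemma:diameter}
If all degrees in $H$ are at most $\Delta$ and $n>2\Delta+2$, then $|u_{ij}|\leq3$ for all $i,j$.
\end{lemma}
\begin{proof}
Some point lies outside $\{i,j\}\cup N(i)\cup N(j)$. It is at unit distance from both $\mathbf v_i$ and $\mathbf v_j$, so $\|\mathbf v_i-\mathbf v_j\|\leq2$.
\end{proof}

\begin{lemma}\label{lemma:forest}
Let $T$ be a forest with at most $s$ vertices. A graph with no copy of $T$ is $s$-colorable.
\end{lemma}
\begin{proof}
The forest can be embedded greedily in any graph of minimum degree at least $s$. Hence every nonempty subgraph of the given graph has a vertex of degree less than $s$, and we can color greedily.
\end{proof}

The next lemma is the main tool in the case $b=0$.

\begin{lemma}\label{lemma:heavy}
Suppose that every neighborhood in $H$ is a union of $s$ unit simplices. Let $S\subseteq N(i)$ be a unit simplex with $\sum_{j\in S}u_{ij}^2>1$. Then at most $(s+1)(d+2)$ points of $V$ are at unit distance from all points of $\{i\}\cup S$.
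\end{lemma}
\begin{proof}
Let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis of $\mathbb R^n$. For a point $k$ and a unit simplex $R\subseteq N(k)$, put $\mathbf y(k,R):=\mathbf e_k+\sum_{j\in R}u_{kj}\mathbf e_j$. The principal submatrix of $\mathbf M$ on $R$ is the identity, so
\begin{equation}\label{equation:negative}
\mathbf y(k,R)^t\,\mathbf M\,\mathbf y(k,R)=1-\sum_{j\in R}u_{kj}^2.
\end{equation}

Let $X$ be the set of points that we want to count. Take $k\in X$ and a unit simplex $R\subseteq N(k)\cap X$. The vectors $\mathbf y(i,S)$ and $\mathbf y(k,R)$ have disjoint supports, and no edge of $H$ joins these supports. Therefore $\mathbf y(i,S)^t\,\mathbf M\,\mathbf y(k,R)=0$. The form~\eqref{equation:negative} is negative at $\mathbf y(i,S)$, so by Lemma~\ref{lemma:matrixM} it is nonnegative at $\mathbf y(k,R)$. In other words, $\sum_{j\in R}u_{kj}^2\leq1$.

Since $N(k)\cap X$ is a union of $s$ unit simplices, the squares of the entries in each row of the principal submatrix of $\mathbf M$ on $X$ sum to at most $s+1$. This submatrix has trace $|X|$ and rank at most $d+2$. Lemma~\ref{lemma:rank} gives $|X|^2\leq(d+2)(s+1)|X|$.
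\end{proof}

\subsection{Properties of nearly orthogonal vectors}
Let $\varepsilon\geq0$. An \textit{$\varepsilon$-representation} of a graph $\Gamma$ assigns to each vertex $j$ a vector $\mathbf x_j$ of norm at most $1$ in a Euclidean space, so that $|\langle\mathbf x_i,\mathbf x_j\rangle|\leq\varepsilon$ whenever $i$ and $j$ are distinct and non-adjacent. The two lemmas below are versions, with an error term, of a bound of Alon and Kahale~\cite{AK98} on orthonormal representations of graphs without large cliques.

\begin{lemma}\label{lemma:count}
Let $t\geq2$, and let $F$ be a graph with at most $s$ vertices that becomes a forest after the deletion of $t-2$ vertices. Let $(\mathbf x_j)$ be an $\varepsilon$-representation of a graph $\Gamma$ with no copy of $F$. If $\|\mathbf w\|\leq1$, $\eta>0$ and $\eta^2\geq2\varepsilon$, then at most $s(5/\eta)^t$ vertices $j$ satisfy $\langle\mathbf w,\mathbf x_j\rangle\geq\eta$.
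\end{lemma}
\begin{proof}
We may assume that $\eta\leq1$. Let $S$ be any nonempty set of vertices with $\langle\mathbf w,\mathbf x_j\rangle\geq\eta$. For $i\in S$, let $\sigma_i$ be the sum of $\langle\mathbf x_i,\mathbf x_j\rangle$ over the neighbors $j$ of $i$ in $S$. Then
\[
\eta^2|S|^2\leq\Bigl\|\sum_{j\in S}\mathbf x_j\Bigr\|^2\leq|S|+\varepsilon|S|^2+\sum_{i\in S}\sigma_i.
\]
As $\varepsilon\leq\eta^2/2$, it follows that
\begin{equation}\label{equation:count}
|S|\leq2\eta^{-2}\bigl(1+\max_{i\in S}\sigma_i\bigr).
\end{equation}

We use induction on $t$. If $t=2$, then $\Gamma$ is $s$-colorable by Lemma~\ref{lemma:forest}. By~\eqref{equation:count}, each color class contains at most $2\eta^{-2}$ of the vertices in question, which is enough.

Let $t\geq3$, and let $F'$ be obtained from $F$ by deleting one of the $t-2$ vertices. No neighborhood in $\Gamma$ contains $F'$. Fix $i\in S$. By the induction hypothesis, $i$ has at most $s(5/\eta)^{t-1}$ neighbors in $S$. Now apply the induction hypothesis with $\mathbf x_i$ in place of $\mathbf w$. For every $\tau\geq\eta$, it shows that at most $s(5/\tau)^{t-1}$ neighbors $j$ of $i$ satisfy $\langle\mathbf x_i,\mathbf x_j\rangle\geq\tau$. Hence
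\[
\sigma_i\leq\eta\, s(5/\eta)^{t-1}+\int_\eta^\infty s(5/\tau)^{t-1}\,d\tau\leq2s\,5^{t-1}\eta^{2-t}.
\]
By~\eqref{equation:count}, we get $|S|\leq(2+4s\,5^{t-1})\eta^{-t}\leq s(5/\eta)^t$.
\end{proof}

\begin{lemma}\label{lemma:bessel}
Let $F$, $\Gamma$ and $(\mathbf x_j)$ be as in Lemma~\ref{lemma:count}, with $t\geq3$. Suppose that $\Gamma$ has at most $\Delta$ vertices, where $\Delta>0$. If $\|\mathbf w\|\leq1$, then
\[
\sum_j\langle\mathbf w,\mathbf x_j\rangle^2\leq\Delta\bigl(125(s/\Delta)^{2/t}+10\varepsilon\bigr).
\]
\end{lemma}
\begin{proof}
Put $\eta:=\max\{\sqrt{2\varepsilon},\,5(s/\Delta)^{1/t}\}$, and let $\nu(\tau)$ be the number of vertices with $|\langle\mathbf w,\mathbf x_j\rangle|\geq\tau$. We always have $\nu(\tau)\leq\Delta$. For $\tau\geq\eta$, Lemma~\ref{lemma:count} applied to $\mathbf w$ and $-\mathbf w$ gives $\nu(\tau)\leq2s(5/\tau)^t\leq2\Delta(\eta/\tau)^t$. Therefore
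\[
\sum_j\langle\mathbf w,\mathbf x_j\rangle^2=\int_0^\infty2\tau\,\nu(\tau)\,d\tau\leq\Delta\eta^2+\frac{4\Delta\eta^2}{t-2}\leq5\Delta\eta^2.
\]
It remains to note that $\eta^2\leq25(s/\Delta)^{2/t}+2\varepsilon$.
\end{proof}

\section{Proof of Theorem~\ref{theorem:main}}\label{section:proof}
We argue by induction on $b$. For $b=0$ we use the signature of $\mathbf M$ to find a copy of $F$ in every large set. For $b\geq1$ we show that $V$ exceeds a suitable bound on its neighborhoods by a factor of at most $100d^{1/3}$.

\subsection{Proof of the case $b=0$}
We prove that $n\leq6s^2(d+2)$, which is less than $10^3s^2d$. Suppose that $n>6s^2(d+2)$.

Let $a$ be a vertex of $F$ such that $T:=F-a$ is a forest. No neighborhood in $H$ contains $T$. By Lemma~\ref{lemma:forest}, each neighborhood is a union of $s$ unit simplices and so has at most $s(d+1)$ points. By Lemma~\ref{lemma:diameter}, all $u_{ij}^2$ are at most $9$.

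Lemmas~\ref{lemma:rank} and~\ref{lemma:matrixM} give $\tr(\mathbf M^2)\geq n^2/(d+2)$. Hence some point $i$ satisfies
\[
\sum_{j\in N(i)}u_{ij}^2\geq\frac n{d+2}-1>6s^2-1\geq11s.
\]
Give each $j\in N(i)$ the weight $u_{ij}^2$, and partition $N(i)$ into at most $s$ unit simplices. From each simplex, repeatedly split off an inclusion-minimal subset of weight greater than $1$. Each such subset has weight at most $10$, and what remains of each simplex has weight at most $1$. Thus we obtain at least $(11s-s)/10=s$ pairwise disjoint unit simplices $S_1,\dots,S_s\subseteq N(i)$, each of weight greater than $1$.

Put $A:=N(i)$. Let $B$ consist of the points outside $\{i\}\cup A$ that have a neighbor in each of $S_1,\dots,S_s$. Every point of $B$ has at least $s$ neighbors in $A$, and Lemma~\ref{lemma:heavy} gives
\[
|B|\geq n-1-s(d+1)-s(s+1)(d+2).
\]
Now shrink $A$ and $B$ by applying the following operations for as long as possible.
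\begin{enumerate}
\item If a point of $A$ has fewer than $s$ neighbors in $B$, delete it together with these neighbors.
\item If a point of $B$ has fewer than $s$ neighbors in $B$, delete it.
\end{enumerate}
The first operation removes at most $(s-1)s(d+1)$ points from $B$ in total. Each point removed by the second operation has fewer than $s$ neighbors among those that this operation removes later. These points therefore induce an $s$-colorable graph, so there are at most $s(d+1)$ of them. The final set $B$ has at least $n-1-(2s^2+2s)(d+2)>0$ points.

A surviving point of $B$ has lost none of its neighbors in $A$. Consequently, at the end every point of $B$ has at least $s$ neighbors in $A$ and at least $s$ neighbors in $B$, and every point of $A$ has at least $s$ neighbors in $B$. In particular, $|A|,|B|\geq s$.

Call a vertex of $T$ \textit{red} if it is adjacent to $a$ in $F$. Since $F$ has no triangle, no two red vertices are adjacent. Order the vertices of $T$ so that each has at most one earlier neighbor, and embed them one at a time, sending red vertices to $A$ and the others to $B$. At every step there are at least $s$ candidates, and fewer than $s$ points have been used. Finally, send $a$ to $i$. This produces a copy of $F$ in $H$, a contradiction.

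\subsection{Proof of the case $b\geq1$}
The induction step rests on the following lemma.

\begin{lemma}\label{lemma:step}
Let $t\geq3$, and let $F'$ be a graph with at most $s$ vertices that becomes a forest after the deletion of $t-2$ vertices. Suppose that no neighborhood in $H$ contains $F'$ and that all degrees in $H$ are at most $\Delta$, where $\Delta\geq12^ts\,d^{t/3}$. Then $n\leq100\,d^{1/3}\Delta$.
\end{lemma}
\begin{proof}
We may assume that $n\geq24\Delta$. Place the origin at the barycenter of $V$, and write
\[
\|\mathbf v_i\|^2=\frac12+c_i,\qquad\varepsilon:=\max_i|c_i|,\qquad h_i:=\sum_{j\in N(i)}u_{ij},\qquad h:=\max_i|h_i|.
\]
Let $\bar c$ be the average of the $c_i$. Computing $\sum_j\|\mathbf v_i-\mathbf v_j\|^2$ in two ways, we get $n-1+h_i=n+n(c_i+\bar c)$. Thus $|c_i+\bar c|\leq(h+1)/n$ for all $i$. Averaging over $i$ gives $2|\bar c|\leq(h+1)/n$, and hence
\begin{equation}\label{equation:center}
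n\varepsilon\leq\tfrac32(h+1).
\end{equation}
By Lemma~\ref{lemma:diameter}, we have $h\leq3\Delta$. Therefore
\begin{equation}\label{equation:crude}
n\varepsilon\leq6\Delta,\qquad\varepsilon\leq\tfrac14,\qquad\tfrac14\leq\|\mathbf v_i\|^2\leq\tfrac34.
\end{equation}

For $i\neq j$ we have
\begin{equation}\label{equation:inner}
2\langle\mathbf v_i,\mathbf v_j\rangle=c_i+c_j-u_{ij}.
\end{equation}
So the vectors $\mathbf v_j$ form an $\varepsilon$-representation of $H$, and of each neighborhood in $H$. The assumption on $\Delta$ gives $125(s/\Delta)^{2/t}\leq d^{-2/3}$. Lemma~\ref{lemma:bessel} with $\mathbf w=\mathbf v_i$ now yields, for every $i$,
\begin{equation}\label{equation:local}
\sum_{j\in N(i)}\langle\mathbf v_i,\mathbf v_j\rangle^2\leq L:=\Delta\bigl(d^{-2/3}+10\varepsilon\bigr).
\end{equation}
Note that $L\geq1$.

We use~\eqref{equation:local} twice. First, it improves the bound on $\varepsilon$. By~\eqref{equation:inner}, \eqref{equation:local} and the Cauchy--Schwarz inequality, $h\leq2\varepsilon\Delta+2\sqrt{\Delta L}$. Substituting this in~\eqref{equation:center} and using $n\geq24\Delta$, we obtain
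\[
n\varepsilon\leq\tfrac32+3\varepsilon\Delta+3\sqrt{\Delta L}\leq\tfrac18n\varepsilon+\tfrac92\sqrt{\Delta L},
\]
and so
\begin{equation}\label{equation:fine}
n\varepsilon\leq6\sqrt{\Delta L}.
\end{equation}

Second, consider the Gram matrix of $\mathbf v_1,\dots,\mathbf v_n$. Its rank is at most $d$, and its trace is at least $n/4$. By~\eqref{equation:crude} and~\eqref{equation:local}, the squares of the entries in each row sum to at most
\[
1+L+n\varepsilon^2\leq1+L+6\varepsilon\Delta\leq3L.
\]
Lemma~\ref{lemma:rank} gives $(n/4)^2\leq3dnL$, that is,
\begin{equation}\label{equation:global}
n\leq48\,dL.
\end{equation}

If $10\varepsilon\leq d^{-2/3}$, then $L\leq2\Delta d^{-2/3}$, and~\eqref{equation:global} gives $n\leq96\,d^{1/3}\Delta$. Otherwise $L\leq20\varepsilon\Delta$. By~\eqref{equation:fine}, we then have $L\leq120\Delta\sqrt{\Delta L}/n$, so $L\leq14400\Delta^3/n^2$. Now~\eqref{equation:global} gives $n^3\leq691200\,d\Delta^3<10^6d\Delta^3$.
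\end{proof}

To complete the induction, let $F'$ be obtained from $F$ by deleting one of the $b$ vertices, and put $t:=b+2$. Then $F'$ becomes basic after $b-1$ deletions and a forest after $t-2$ deletions. No neighborhood in $H$ contains $F'$. By the induction hypothesis, every neighborhood has at most
\[
\Delta:=10^{2b+1}s^2d^{t/3}
\]
points. Since $s\geq2$ and $b\geq1$, we have $10^{2b+1}s\geq12^{b+2}$. So Lemma~\ref{lemma:step} applies and gives
\[
n\leq100\,d^{1/3}\Delta=10^{2b+3}s^2d^{1+b/3}.
\]
This proves Theorem~\ref{theorem:main}.\qed

\begin{corollary}\label{corollary:angle}
Let $0<\alpha<\pi$ and $m\geq3$. A set of unit vectors in $\mathbb R^d$ in which every $m$ vectors include two at angle $\alpha$ has $O_m(d^{(m+1)/3})$ elements, uniformly in $\alpha$.
\end{corollary}
\begin{proof}
Divide the vectors by $2\sin(\alpha/2)$ and apply Corollary~\ref{corollary:cases}.
\end{proof}

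\section{Discussion}\label{section:discussion}
The proofs in~\cite{BPSSV20,KMS19,Pol17,Pol19} all use the fact that every neighborhood in $H$ is a unit simplex. Those in~\cite{Pol17,Pol19} also use Rosenfeld's identity $\tr(\mathbf I_n-\mathbf M)^3=0$. Both can fail once $H$ has triangles. Lemma~\ref{lemma:bessel} is our substitute. It matters that its error term is $O(\varepsilon\Delta)$, of the same order as for a single simplex.

Several steps come from earlier work. Centering at the barycenter and improving the bound on $\varepsilon$ by substituting it into itself is the idea of~\cite[Section~6]{Pol19}. Lemma~\ref{lemma:rank} is applied as in~\cite{D11,BPSSV20,KMS19}. The induction through neighborhoods, combined with the Alon--Kahale bound, is how Balla, Letzter and Sudakov~\cite{BLS20} treat orthogonality. In their setting $\varepsilon=0$. Lemma~\ref{lemma:step} shows that passing to distances, where $\varepsilon$ is not known in advance, costs only a constant factor in the induction step.

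Lemma~\ref{lemma:heavy} extends~\cite[Lemma~7]{Pol17}, which bounds the number of points of an almost-equidistant set at unit distance from a point and a suitable simplex. We condition on the sum of the squares $u_{ij}^2$ in place of the sum of the $u_{ij}$. This lets Lemma~\ref{lemma:rank} supply many disjoint simplices of the required kind in one neighborhood, and these lead to the copy of $F$.

\section{Open problems}\label{section:problems}
The embedding at the end of the case $b=0$ needs $F$ to be triangle-free, and the following conjecture~\cite[Conjecture~12]{Pol17} remains open.

\begin{conjecture}[Polyanskii]\label{conjecture:linear}
$f_{\mathrm{ae}}(d)=O(d)$.
\end{conjecture}

By Lemma~\ref{lemma:step}, it would imply $P_m(d)=O_m(d^{m/3})$ for all $m\geq3$, which is the bound of~\cite{BLS20} for orthogonality.

There is a concrete obstacle to lowering the exponent $4/3$ at all. Suppose that a strongly regular graph with parameters
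\[
\bigl(r^2(r+3)^2,\ r^3+3r^2+r,\ 0,\ r^2+r\bigr)
\]
exists. It has no triangle, and its smallest eigenvalue has multiplicity $d=r^3+3r^2+r$. Its standard two-distance embedding in that eigenspace, scaled so that non-adjacent vertices are at unit distance, is an almost-equidistant set of $r^2(r+3)^2>d^{4/3}$ points in $\mathbb R^d$. The Clebsch graph and the Higman--Sims graph are the cases $r=1$ and $r=2$; see~\cite{BVM22}. Any bound $f_{\mathrm{ae}}(d)=o(d^{4/3})$ would therefore exclude these graphs for all large $r$, which to our knowledge is an open problem.

Finally, $K_4=W_3$ is the only wheel that the first part of Corollary~\ref{corollary:cases} does not cover.

\begin{problem}
Is it true that $P_4(d)=O(d^{4/3})$?
\end{problem}

\end{document}
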